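\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\title{Local momentum noise measures the superfluid density of a trapped two-dimensional quantum gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the local superfluid density of a trapped gas at nonzero temperature can be read from the shot-to-shot motion of a piece cut out of the cloud. The reading is a rigorous lower bound for any interaction. For a class of repulsive interactions of arbitrary strength, its error is bounded explicitly by the mean density profile.
\end{abstract}
\maketitle

\section{Introduction}

A two-dimensional Bose gas in a harmonic trap can hold a superfluid core inside a normal shell. At the Berezinskii-Kosterlitz-Thouless (BKT) boundary between them, the superfluid mass density $\rho_s$ is predicted to fall from $4m/\lambda^2$ to zero~\cite{Nelson1977}. Here $m$ is the atomic mass and $\lambda$ the thermal wavelength. The two regions have been told apart by local stirring~\cite{Desbuquois2012} and by a local analysis of the scissors mode~\cite{DeRossi2016}. Dubessy \emph{et al.}~\cite{Dubessy2017} then used local principal components to show, without a dynamical model, that the inner and outer parts of a cloud oscillate independently. That analysis gives a radius but no value of $\rho_s$. It also needs a model to identify the superfluid, and a classical hydrodynamic gas has the same scissors frequency~\cite{GueryOdelin1999}.

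Quantitative methods rest on other inputs. In a uniform gas, $\rho_s$ has been deduced from first and second sound, using two-fluid hydrodynamics and the equation of state~\cite{Christodoulou2021}. Leggett's density bounds concern the ground state, and only the upper one is rigorous~\cite{Leggett1970,PerezCruz2025,Rabec2025}. Proposals based on rotation~\cite{Ho2010} or on a uniform effective rotation~\cite{Cooper2010} require equilibrium under the drive. The closest proposal to ours is that of Carusotto and Castin~\cite{Carusotto2011}. They probe the normal fraction with a localized artificial gauge field, within the local density approximation, and also point to the information carried by noise. Recent experiments image the velocity field of condensates~\cite{Zhang2026,Kath2026}, and proposed phase-space microscopes would give access to general momentum correlations~\cite{Cooper2026,Yang2026}. In classical-field simulations, equal-time momentum correlations yield the normal density directly~\cite{Foster2010}. In a quantum gas they differ from it by a term that depends on the excitation spectrum.

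Here we obtain the superfluid density itself, at a chosen resolution, from density images of the interacting quantum gas. There are two new steps. The first is an exact identity that extracts the local current noise from three absorbing masks. The second bounds the quantum term by the mean density profile, uniformly in the strength and range of the repulsion. They use no hydrodynamics, equation of state or local density approximation. To our knowledge this is the first measurable two-sided bound on the local superfluid density at nonzero temperature. The tools we borrow are spatially selective probing~\cite{Drake2012}, Kohn's theorem~\cite{Kohn1961}, a thermodynamic inequality~\cite{Harris1967,Falk1969,Frerot2016}, and virial identities with a convex weight~\cite{Morawetz1968}.

\section{Results}

We consider $N$ atoms in equilibrium at $\beta=1/k_BT$, with $\lambda^2=2\pi\hbar^2\beta/m$ and
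\begin{equation}
H=\sum_i\left[\frac{\bm p_i^2}{2m}+V(\bm r_i)\right]+H_z+W .
\end{equation}
The vectors $\bm r$ and $\bm p$ and the operator $\nabla$ lie in the plane, and $V=m(\omega_x^2x^2+\omega_y^2y^2)/2$. The term $H_z$ describes harmonic motion along $z$ and is absent in a strictly two-dimensional gas. The interaction $W$ is any real function of the positions that is bounded below and invariant under common in-plane translations. The mean column density is $n(\bm r)$, and $\rho=mn$. The derivation of our bounds does not depend on the quantum statistics.

Superfluid density is defined by the response to a static vector potential~\cite{Hohenberg1965,Carusotto2011}. Replacing $\bm p_i$ by $\bm p_i-m\bm u(\bm r_i)$ raises the free energy by $\Upsilon[\bm u]/2$, to second order in $\bm u$. For classical particles $\Upsilon=0$ at any collision rate, because the shift disappears from the momentum integrals.

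We select a region of interest with a smooth, rapidly decaying function $0\le h\le1$, radial about a point $\bm r_0$. We write $h=\sin^2\theta$, with $0\le\theta\le\pi/2$ and $\theta$ Lipschitz, and set $A=\int h^2$. The superfluid density seen through this window is
\begin{equation}
\bar\rho_s(\bm r_0)=\frac{\Upsilon[h\bm e_x]+\Upsilon[h\bm e_y]}{A}.
\label{eq:def}
\end{equation}
This definition reduces to the usual one in a uniform fluid. There, gauge invariance removes the longitudinal part of $\bm u$. The transverse part is weighted by $\rho_s(q)=\rho-\chi_T(q)$, where $\chi_T$ is the static transverse current susceptibility. The squared transverse parts of $h\bm e_x$ and $h\bm e_y$ add up to $|\hat h(\bm q)|^2$, so
\begin{equation}
\bar\rho_s=\frac{\int\rho_s(q)\,|\hat h(\bm q)|^2\,d^2q}{\int|\hat h(\bm q)|^2\,d^2q}.
\end{equation}
For a wide window this tends to $\rho_s=\lim_{q\to0}\rho_s(q)$.

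The measurement goes as follows. A short pulse removes atoms from the cloud, keeping those at $\bm r$ with amplitude $\sqrt{h(\bm r)}$. The remaining atoms evolve in the same trap, with their interactions on, for a time $\pi/2\omega_a$, where $a=x$ or $y$. An in-situ image then gives their dipole moment $X_a=\sum_ir_{ia}$. Repeating the sequence gives
\begin{equation}
\V[h]=m^2\omega_x^2\,\mathrm{Var}X_x+m^2\omega_y^2\,\mathrm{Var}X_y .
\end{equation}
The same is done with the masks $\tilde h=\sin^22\theta$ and $\tilde h/2$. From these data we form
\begin{align}
\rho_F=\frac1A\Big[&\,2\int\rho h^2+\beta\hbar^2\int n\,d\nonumber\\
&-\beta\big(\V[h]-\V[\tilde h/2]+\tfrac14\V[\tilde h]\big)\Big],
\label{eq:est}
\end{align}
where $d=h(2-3h)|\nabla\theta|^2-\frac14\nabla^2(h^2)$ is a small diffraction term.

Our main result is
\begin{equation}
\rho_F\le\bar\rho_s\le\rho_F+\delta .
\label{eq:main}
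\end{equation}
The lower bound holds for every $W$. The upper bound holds when $W=\sum_{i<l}U(R_{il})$, where $R_{il}$ is the interatomic distance, $U$ is smooth with bounded derivatives, and
\begin{equation}
U'(R)\le0,\qquad R\,U''(R)\le(\kappa+1)\,|U'(R)|
\label{eq:class}
\end{equation}
for some $\kappa\ge4$. This limits only the steepness of the repulsion. For example, it is satisfied by $U_0(1+R^2/b^2)^{-k/2}$ for all $U_0,b>0$ and $0<k\le\kappa$. The width of the interval is
\begin{equation}
\delta=\frac{\beta^2\hbar^2}{12A}\int n\left[\nabla\varphi\cdot\nabla V+h^2\nabla^2V+\frac{\hbar^2}{4m}(\nabla^4\varphi+Q)\right],
\label{eq:delta}
\end{equation}
with
\begin{equation}
Q=|\Hess h|^2-2\nabla^2|\nabla h|^2-2\nabla\cdot(\nabla^2h\,\nabla h).
\end{equation}
Here $|\Hess h|^2=\sum_{ab}(\partial_a\partial_bh)^2$. The weight $\varphi$ is any smooth function, with bounded derivatives of order two and higher, that obeys the matrix inequality
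\begin{equation}
\Hess\varphi\ \ge\ |\nabla h|^2\,\mathbb I+(\kappa-1)\,\nabla h\otimes\nabla h .
\label{eq:phi}
\end{equation}
The error on the whole map, obtained by scanning $\bm r_0$, satisfies
\begin{multline}
\int d^2r_0\,|\bar\rho_s-\rho_F|\\
\le\frac{\beta^2\hbar^2}{12}\left[\frac{\kappa G}{A}E_V+Nm(\omega_x^2+\omega_y^2)+\frac{N\hbar^2B}{4mA}\right],
\label{eq:L1}
\end{multline}
where $G=\int|\nabla h|^2$, $B=\int(\nabla^2h)^2$ and $E_V=\int nV$. Apart from $\kappa$, these bounds involve only the temperature, the trap, the mask and the images.

To prove them, we first identify what Eq.~\eqref{eq:est} measures. For the atoms left after the cut, translation invariance gives $\dot X_a=P_a/m$ and $\dot P_a=-m\omega_a^2X_a$, where $P_a$ is their total momentum. This is Kohn's theorem. A quarter period later $m\omega_aX_a$ equals the initial $P_a$, so $\V[h]$ is the variance of $\bm P$ just after the cut.

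The cut is a beam splitter with vacuum in its other port. In normally ordered averages it replaces the field $\hat\psi$ by $g\hat\psi$, where $g=\sqrt h$. Define the local current
\begin{equation}
J_a=\sum_ij_{ia},\qquad j_a=g\,p_a\,g=\tfrac12(hp_a+p_ah).
\end{equation}
The Gibbs state is real, so $P_a$ and $J_a$ have zero mean. Separating the two-body and one-body parts of $\bm P^2$ gives
\begin{equation}
\V[h]=C[h]+S[g],
\label{eq:CS}
\end{equation}
where $C[h]=\langle\sum_{i\ne l}\bm j_i\cdot\bm j_l\rangle$ and $S[g]=\langle\sum_i(g\,\bm p^2g)_i\rangle$. These averages are taken before the cut. The pair term $C[h]$ is also that of $\av{\bm J^2}$, and $j_a^2=gp_ahp_ag$. Therefore
\begin{equation}
\V[h]-\av{\bm J^2}=\Big\langle\sum_{i,a}\big[g\,p_a(1-h)p_a\,g\big]_i\Big\rangle\ge0 .
\label{eq:partition}
\end{equation}

This excess is the partition noise of the mask, and the two other masks measure it. Let $f=\sin\theta\cos\theta$. For any wave function $\psi$,
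\begin{multline}
|\cos\theta\,\nabla(\psi\sin\theta)|^2-|\nabla(f\psi)|^2\\
=\tfrac14\nabla(h^2)\cdot\nabla|\psi|^2+h(2-3h)|\nabla\theta|^2|\psi|^2 .
\end{multline}
After an integration by parts, the right side of Eq.~\eqref{eq:partition} becomes $S[f]+\hbar^2\int n\,d$. Since $\tilde h=4f^2$, Eq.~\eqref{eq:CS} gives
\begin{align*}
\V[\tilde h]&=16\,C[f^2]+4S[f],\\
\V[\tilde h/2]&=4\,C[f^2]+2S[f].
\end{align*}
Hence $S[f]=\V[\tilde h/2]-\V[\tilde h]/4$, and we obtain the exact identity
\begin{equation}
A\rho_F=2\int\rho h^2-\beta\av{J_x^2+J_y^2}.
\label{eq:exact}
\end{equation}

Next we compare this noise with the static response. The field $\bm u=vh\bm e_a$ changes $H$ by $-vJ_a+\frac12mv^2\sum_ih(\bm r_i)^2$. Let $E_\mu$ be the energies of $H$ and $\pi_\mu$ their Gibbs weights. Second-order perturbation theory gives
\begin{equation}
\Upsilon[h\bm e_a]=\int\rho h^2-\sum_{\mu\nu}w^a_{\mu\nu},
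\end{equation}
where
\begin{equation}
w^a_{\mu\nu}=|\langle\mu|J_a|\nu\rangle|^2\,\frac{\pi_\mu-\pi_\nu}{E_\nu-E_\mu}\ge0 .
\end{equation}
The fraction is read as $\beta\pi_\mu$ for equal energies. With $t_{\mu\nu}=\beta(E_\nu-E_\mu)/2$, the same weights give
\begin{align*}
\beta\av{J_a^2}&=\sum_{\mu\nu}w^a_{\mu\nu}\,t_{\mu\nu}\coth t_{\mu\nu},\\
\beta^2\av{[J_a,[H,J_a]]}&=4\sum_{\mu\nu}w^a_{\mu\nu}\,t_{\mu\nu}^2 .
\end{align*}
Following Refs.~\cite{Harris1967,Falk1969}, we use $1\le t\coth t\le1+t^2/3$. Together with Eqs.~\eqref{eq:def} and \eqref{eq:exact}, this yields
\begin{equation}
0\le\bar\rho_s-\rho_F\le\frac{\beta^2\hbar^2}{12A}\,c,
\label{eq:sandwich}
\end{equation}
where $\hbar^2c=\sum_a\av{[J_a,[H,J_a]]}$. The lower bound in Eq.~\eqref{eq:main} is thus proved.

It remains to control $c$, a local counterpart of the third-moment sum rule~\cite{Puff1965}. For the smooth potentials now considered, the eigenfunctions are smooth and decay rapidly. Every term below is bounded by a constant times $1+|E_\mu|$, so the thermal sums converge.

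Take an eigenstate $\psi$ of energy $E$. Displace each atom by $\xi h(\bm r_i)\bm e_a$, including the Jacobian factor that preserves the norm. The resulting state is $\psi_\xi=\psi-i\xi J_a\psi/\hbar+O(\xi^2)$. Since $(H-E)\psi=0$, the second derivative of its energy at $\xi=0$ is
\begin{equation}
\frac{2}{\hbar^2}\langle J_a\psi|H-E|J_a\psi\rangle=\frac{1}{\hbar^2}\langle\psi|[J_a,[H,J_a]]|\psi\rangle .
\end{equation}
We now evaluate this derivative term by term. The trap contributes $h^2\partial_a^2V$ for each atom. Each pair contributes $[h(\bm r_i)-h(\bm r_l)]^2\partial_a^2U$, and $H_z$ is unchanged.

For the kinetic term, write $h_a=\partial_ah$, and let $\gamma=1+\xi h_a$ be the Jacobian. In the original coordinates, the kinetic energy of one atom is $(\hbar^2/2m)\int|\bm v|^2$, with
\begin{align*}
\bm v&=\gamma^{1/2}\Big(\nabla-\frac{\xi}{\gamma}\nabla h\,\partial_a\Big)\gamma^{-1/2}\psi\\
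&=\nabla\psi+\xi\bm v_1+\xi^2\bm v_2+O(\xi^3),\\
\bm v_1&=-\nabla h\,\partial_a\psi-\tfrac12\psi\nabla h_a,\\
\bm v_2&=h_a\nabla h\,\partial_a\psi+\tfrac12\psi\,(h_a\nabla h_a+\partial_ah_a\nabla h).
\end{align*}
Its second derivative is $(\hbar^2/m)\int(|\bm v_1|^2+2\,\mathrm{Re}\,\nabla\psi^*\cdot\bm v_2)$. Summed over $a$, the integrand equals
\begin{multline*}
\nabla\psi^*\cdot\mathsf M\nabla\psi+\tfrac14|\Hess h|^2|\psi|^2\\
+\tfrac12\big(\nabla|\nabla h|^2+\nabla^2h\,\nabla h\big)\cdot\nabla|\psi|^2,
\end{multline*}
where $\mathsf M=|\nabla h|^2\,\mathbb I+2\nabla h\otimes\nabla h$. Integrating the last term by parts and taking the thermal average, we find
\begin{align}
c={}&\Big\langle\sum_i\frac{\bm p_i\cdot\mathsf M(\bm r_i)\bm p_i}{m}\Big\rangle+\int n\Big(h^2\nabla^2V+\frac{\hbar^2Q}{4m}\Big)\nonumber\\
&+\Big\langle\sum_{i<l}[h(\bm r_i)-h(\bm r_l)]^2\,\nabla^2U(R_{il})\Big\rangle .
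\label{eq:c}
\end{align}

The kinetic and pair terms in Eq.~\eqref{eq:c} cannot be read from the density profile. Mechanical equilibrium, however, fixes a sum that dominates them. Displace the atoms by $\xi\nabla\varphi$ instead. The first derivative of the energy vanishes in an eigenstate, and now $\bm v_1=-\Hess\varphi\,\nabla\psi-\frac12\psi\nabla(\nabla^2\varphi)$. With $\bm s=\bm r_i-\bm r_l$, $R=R_{il}$ and $\nabla U=-|U'|\bm s/R$, this gives the virial identity
\begin{align}
&\Big\langle\sum_i\frac{\bm p_i\cdot\Hess\varphi(\bm r_i)\,\bm p_i}{m}\Big\rangle\nonumber\\
&+\Big\langle\sum_{i<l}\frac{|U'|}{R}\,\bm s\cdot[\nabla\varphi(\bm r_i)-\nabla\varphi(\bm r_l)]\Big\rangle\nonumber\\
&\qquad=\int n\Big(\nabla\varphi\cdot\nabla V+\frac{\hbar^2}{4m}\nabla^4\varphi\Big).
\label{eq:virial}
\end{align}

We compare Eqs.~\eqref{eq:c} and \eqref{eq:virial}. Condition \eqref{eq:phi} implies $\Hess\varphi\ge\mathsf M$, which settles the kinetic terms. For the pairs, Eq.~\eqref{eq:class} and $s\le R$ give
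\begin{equation}
\nabla^2U=\frac{s^2}{R^2}U''-\Big(2-\frac{s^2}{R^2}\Big)\frac{|U'|}{R}\le\kappa\frac{|U'|}{R}.
\label{eq:lap}
\end{equation}
Condition \eqref{eq:phi} also implies $\Hess\varphi\ge\kappa\nabla h\otimes\nabla h$. The Cauchy-Schwarz inequality along the segment joining the two atoms then gives
\begin{align}
\kappa[h(\bm r_i)-h(\bm r_l)]^2&\le\kappa\int_0^1[\bm s\cdot\nabla h(\bm r_l+\tau\bm s)]^2d\tau\nonumber\\
&\le\bm s\cdot[\nabla\varphi(\bm r_i)-\nabla\varphi(\bm r_l)].
\label{eq:seg}
\end{align}
The kinetic and pair terms of $c$ therefore add up to at most the right side of Eq.~\eqref{eq:virial}. Inserting this in Eq.~\eqref{eq:sandwich} proves Eqs.~\eqref{eq:main} and \eqref{eq:delta}.

For Eq.~\eqref{eq:L1}, we integrate Eq.~\eqref{eq:c} over $\bm r_0$. Since $h$ is radial, $\int\mathsf M=2G\,\mathbb I$, and integration by parts gives $\int Q=B$. By the first line of Eq.~\eqref{eq:seg}, the integral of $[h(\bm r_i)-h(\bm r_l)]^2$ is at most $Gs^2/2$. Let $E_K$ be the in-plane kinetic energy and $\mathcal W=\langle\sum_{i<l}s^2|U'|/R\rangle\ge0$. By Eq.~\eqref{eq:lap}, the kinetic and pair terms contribute at most $G(4E_K+\kappa\mathcal W/2)$. Equation~\eqref{eq:virial} with $\varphi=r^2/2$ reads $2E_K+\mathcal W=2E_V$. For $\kappa\ge4$ the contribution is thus at most $\kappa GE_V$, which proves Eq.~\eqref{eq:L1}.

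A suitable $\varphi$ exists for every mask. Let $r$ denote the distance to $\bm r_0$. Take $\varphi$ radial, with $\varphi'(0)=0$ and $\varphi''/\kappa$ a smooth, even, nonincreasing and rapidly decaying majorant of $h'^2$. The eigenvalues $\varphi''$ and $\varphi'/r$ of its Hessian are then both at least $\kappa h'^2$.

For the Gaussian mask $h=e^{-r^2/2\sigma^2}$, the simpler choice $\varphi''=\kappa h'^2$ is enough. Indeed $\int_0^rh'^2\ge rh'(r)^2/3$, so $\varphi'/r\ge h'^2$. In this case $A=\pi\sigma^2$, $G=\pi$, $B=2\pi/\sigma^2$ and $|\nabla\varphi|\le\kappa\sqrt\pi/4\sigma$. Introduce the small parameters
\begin{equation}
\eta=\frac{\lambda^2}{2\pi\sigma^2},\qquad\zeta=\beta^2\hbar^2(\omega_x^2+\omega_y^2).
\end{equation}
With $\rho_{\max}$ the peak density, our two bounds become
\begin{equation}
\delta\le\frac{\kappa\eta\,\beta}{48\sqrt\pi\,\sigma}\int\rho|\nabla V|+\Big[\frac{\zeta}{12}+O(\kappa\eta^2)\Big]\rho_{\max}
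\label{eq:gauss}
\end{equation}
and
\begin{equation}
\frac{1}{Nm}\int d^2r_0\,|\bar\rho_s-\rho_F|\le\frac{\kappa\eta}{12}\frac{\beta E_V}{N}+\frac{\zeta}{12}+\frac{\eta^2}{24}.
\label{eq:gaussL1}
\end{equation}
The constant in the $O$ term is purely numerical. Now let the cloud size $L$ grow at fixed temperature and local densities, so that $\int\rho|\nabla V|\propto L$. Then $\delta\to0$ whenever $\sigma\gg(\lambda^2L)^{1/3}$. This is compatible with $\sigma\ll L$, so the measurement becomes exact while remaining local.

The uniform ideal Boltzmann gas provides a check. There $\beta\av{\bm J^2}=2\rho A+\beta\hbar^2nG/4$, so $\rho_F=-\eta\rho/4$. Landau diamagnetism gives $\rho_s(q)\simeq\rho\beta\hbar^2q^2/12m$, so $\bar\rho_s\simeq\eta\rho/12$. The difference per unit mass is $\eta/3$. This equals the leading term of Eq.~\eqref{eq:gaussL1} for $\kappa=4$ and $E_V=Nk_BT$.

We finally turn to the boundary. To speak of a sharp boundary, we need an assumption not used so far. Suppose that, on the scale of the mask, the response has the two-fluid (London) form
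\begin{equation}
\Upsilon[\bm u]=\inf_\alpha\int\rho_s(\bm r)\,|\bm u-\nabla\alpha|^2
\label{eq:london}
\end{equation}
for some bounded function $\rho_s\ge0$, which need not be continuous. Let $h$ vanish for $r>\ell$, and let $D$ be any disc centered at $\bm r_0$ of radius at least $\ell$. Then
\begin{equation}
(1-\epsilon)\inf_D\rho_s\le\bar\rho_s\le(1+\epsilon)\sup_D\rho_s,
\label{eq:disc}
\end{equation}
where $\epsilon=(\int h)^2/(A|D|)\le\pi\ell^2/|D|$.

To see this, use the orthogonal Hodge decomposition on $D$,
\begin{equation}
h\bm e_a=\nabla\alpha_a+\bm e_z\times\nabla\psi_a+\bm w_a .
\end{equation}
Here $\alpha_a$ and $\psi_a$ vanish on $\partial D$, and $\bm w_a$ is free of divergence and curl. The components of any such field are harmonic. Since $h$ is radial, the mean value property gives $\bm w_a=\bm e_a\int h/|D|$, so $\|\bm w_a\|^2=\epsilon A$. Applying $\bm e_z\times$ turns $h\bm e_x$ into $h\bm e_y$ and exchanges the first two subspaces. Hence
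\begin{equation*}
\sum_a\|\nabla\psi_a\|^2=\|\nabla\psi_x\|^2+\|\nabla\alpha_x\|^2=(1-\epsilon)A .
\end{equation*}
Every gradient is orthogonal to $\bm e_z\times\nabla\psi_a$ on $D$. Restricting the integral in Eq.~\eqref{eq:london} to $D$ thus gives the lower bound in Eq.~\eqref{eq:disc}. The trial function $\alpha_a$, extended by zero, gives the upper bound.

Suppose now that $\rho_s$ vanishes in the normal region and is at least $4m/\lambda^2$ in the superfluid~\cite{Nelson1977}. Equation~\eqref{eq:disc} gives $\bar\rho_s=0$ when the mask lies in the normal region. It gives $\bar\rho_s\ge3m/\lambda^2$ when the disc of radius $2\ell$ lies in the superfluid. Assume that $\delta$ plus the measurement error is below $3m/2\lambda^2$. The test $\rho_F>3m/2\lambda^2$ then classifies correctly every point farther than $2\ell$ from the boundary.

\section{Discussion}

The momentum noise of a piece of gas falls below its classical value by an amount that measures the superfluid mass it contains. Compared with the local correlations of Ref.~\cite{Dubessy2017}, this gives a calibrated profile with a proved error bound. The signal also cannot be imitated by a classical hydrodynamic core, for which $\Upsilon=0$. A normal quantum gas does keep a residual stiffness at finite resolution, as the Landau term shows. The signature of the BKT phase is therefore a value of $\rho_F$ of order $4m/\lambda^2$ or more that survives when the mask is enlarged.

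As an illustration, take $^{87}$Rb in the trap of Ref.~\cite{Dubessy2017}, with in-plane frequencies 34 and 48~Hz. Choose $T=150$~nK, $N=3\times10^4$, $\sigma=4~\mu$m and $\kappa=6$, and assume $E_V\le Nk_BT$. Then $\lambda=0.48~\mu$m and $\eta=2.3\times10^{-3}$. Equation~\eqref{eq:gaussL1} limits the error on the map to $0.12\%$ of the total mass. Using $\int n|\nabla V|\le\omega_y\sqrt{2mNE_V}$, the leading term of Eq.~\eqref{eq:gauss} is below $1\%$ of the universal jump at every point.

Statistical errors should dominate, and for these we give only estimates. A piece of 2000 atoms has center-of-mass fluctuations of about $0.3~\mu$m, so the imaging must resolve atomic shot noise. Suppose that the noise is Gaussian and close to its classical value, and that $N_r$ runs are taken per axis and mask. The error on $\rho_F$ is then about $2\rho/\sqrt{N_r}$ for a flat-top mask and $6\rho/\sqrt{N_r}$ for a Gaussian one. At $n\lambda^2=8$, a flat-top mask and $N_r=400$ resolve one fifth of the jump.

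A one-sided test needs only one mask. Equations~\eqref{eq:partition}, \eqref{eq:exact} and \eqref{eq:sandwich} give, for any interaction,
\begin{equation}
A\bar\rho_s\ge2\int\rho h^2-\beta\,\V[h].
\end{equation}
Independent additive detection noise can only increase $\V[h]$. The same is true of a phase imprinted by the mask. Such a phase adds a function of the positions to $\bm P$, and its symmetrized correlation with $\bm P$ vanishes in a real state. Neither imperfection can therefore produce a false signal in this test.

The results assume thermal equilibrium, a harmonic trap and a sudden cut, and we report no experiment or simulation. The explicit upper bound does not cover hard spheres or attractive tails. For these the lower bound still holds, and Eqs.~\eqref{eq:sandwich} and \eqref{eq:c} apply to any smooth pair potential with bounded derivatives. The location of a sharp boundary relies on Eq.~\eqref{eq:london}. If the critical region is broad, Eq.~\eqref{eq:main} brackets a smooth crossover instead. We have not explained the $4~\mu$m offset between the boundaries reported in Refs.~\cite{DeRossi2016} and \cite{Dubessy2017}, but the present measurement would give an equilibrium reference for both.

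\end{document}
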